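# Shortest path trees on arbitrary graphs and a sharp criterion for sampling bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traceroute measurements reveal a network only through its shortest path trees. We study these trees on an *arbitrary* graph with i.i.d. edge weights. We show that their bias is governed by one property of the weight distribution function $F$, the doubling condition $F(2y)\le CF(y)$.

Under this condition, the trees of $m$ sources in any graph on $n$ vertices together contain $O(n(\log 2m)^\beta)$ edges in expectation, where $\beta=1$ for uniform or exponential weights. The degree of a vertex $v$ in one tree is comparable to $\sum_{u\sim v}1/\min(d_u,d_v)$, apart from a small proportion of the tree's edges. On all regular graphs of diverging degree, the observed degrees have at most stretched exponential tails in the limit.

When doubling fails, there are regular graphs in which almost every vertex is seen as a leaf and different sources see almost disjoint trees. Lognormal weights create a spurious power law with exponent $1+1/\mathrm e$. These results answer questions of Bhamidi, Goodman, van der Hofstad and Komjáthy [*Ann. Appl. Probab.* **25** (2015) 1780–1826], and disprove their conjecture that weights with support reaching $0$ create no spurious power laws.

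## 1. Introduction

Maps of the Internet are assembled from probes, sent from a few sources to many destinations along approximately shortest paths. The power-law degrees reported in [9] were read off from such partial maps. Lakhina, Byers, Crovella and Xie [15] observed that the procedure itself can create a power law. Clauset and Moore [8] analyzed this effect, and Achlioptas, Clauset, Kempe and Moore [1] proved that it occurs even when all true degrees are equal. In the breadth-first tree of a random $r$-regular graph, the proportion of vertices of degree $k$ is roughly $1/(rk)$ for $2\le k\le r$.

Bhamidi, Goodman, van der Hofstad and Komjáthy [4] placed random weights on the edges and found the limiting degree distribution of the shortest path tree in the complete graph and in the configuration model. For exponential weights and their powers, they found no spurious power law. They raised two questions [4, Sections 2.4.2 and 2.4.6].

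* When do spurious power laws arise? They conjectured that this never happens for random weights whose support reaches $0$.
* How accurately does the union of the trees of many sources reflect the true degrees?

The rigorous results above concern particular mean-field graphs. A person who measures a network does not know the network, which may have geometry, clusters and bottlenecks. The aim of this paper is to answer both questions with no model for the graph.

### 1.1. Mathematical model

Let $G$ be any connected simple undirected graph on $n\ge2$ vertices, and let $d_v$ be the degree of $v$. The edges carry i.i.d. weights $Y_e>0$ with a continuous distribution function $F$. Almost surely the weights are *generic*, meaning that distinct sets of edges have distinct total weights.

Let $\mathcal T_s$ be the shortest path tree from $s$. Fix a nonempty set $S$ of at most $m$ sources. It may depend on $G$ in any way, but not on the weights. The observed network is
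$$\mathcal U_S=\bigcup_{s\in S}\mathcal T_s .$$
We write $|\mathcal U_S|$ for its number of edges and $\deg_S(v)$ for the degree of $v$ in it. When $S=\{s\}$ we write $\deg_s(v)$.

**Condition 1.1 (Doubling).** There are $A\ge1$ and $\beta>0$ such that
$$F(ty)\le At^\beta F(y)\qquad\text{for all }y>0,\ t\ge1. \tag{1.1}$$

Such $A$ and $\beta$ exist precisely when $F(2y)\le CF(y)$ for some $C$ and all $y$. The condition holds if $F(y)\asymp y^\beta$ as $y\downarrow0$, which covers uniform, exponential, Gamma and Weibull weights. It fails for weights bounded away from $0$. It also fails for lognormal and Fréchet weights, although their support reaches $0$.

### 1.2. Our contribution

We prove that Condition 1.1 separates two kinds of behavior.

(i) *Doubling weights.* On every graph, additional sources bring only polylogarithmic gains. What is observed at a vertex is its degree relative to the degrees of its neighbors. Heavy tails are not manufactured by the sampling.

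(ii) *All other weights with a density.* Already on random regular graphs of suitable degree, almost all tree edges are attached to spurious hubs, and each additional source brings almost $n$ new edges. The hubs can follow a power law with any exponent $\tau>2$.

The upper bounds in (i) use no branching process approximation. They come from a deterministic theorem on weighted graphs, Theorem 3.1.

### 1.3. Notation

We write $\operatorname{dist}$ for the weighted distance and $\operatorname{dist}_e$ for the distance after the edge $e$ is deleted. We set $F(y)=0$ for $y\le0$ and $F(\infty)=1$. The vertex $V$ is chosen uniformly, independently of everything else, and $\Lambda$ is a standard Gumbel variable. Under Condition 1.1, the positive constants $c,C$ depend only on $A$ and $\beta$, and
$$\ell_m=(\log 2m)^\beta .$$
A sequence of random variables $X_n$ *has exponent* $\tau$ if both $\liminf_n\mathbb P(X_n\ge k)$ and $\limsup_n\mathbb P(X_n\ge k)$ equal $k^{1-\tau+o(1)}$ as $k\to\infty$. We often use the Chernoff bound $\mathbb P(X\le\mu/2)\le\mathrm e^{-\mu/8}$, valid for a binomial $X$ with mean at least $\mu$.

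### 1.4. Organization of the paper

Section 2 states and discusses the results. Section 3 contains the deterministic theorem. The upper bounds are derived from it in Sections 4 and 5, and the lower bounds on degrees are proved in Section 6. Sections 7 and 8 treat weights that are not doubling.

## 2. Main results and discussion

### 2.1. The number of observed edges

**Theorem 2.1.**

(a) *Under Condition 1.1, for every $G$ and every set $S$ of at most $m$ sources,*
$$\mathbb E|\mathcal U_S|\le Cn(\log 2m)^\beta .$$
*This remains true for independent weights with different continuous distributions, provided that each satisfies (1.1) with the same $A$ and $\beta$.*

(b) *On the complete graph with exponential weights, $\mathbb E|\mathcal U_S|\ge cn\log 2m$ whenever $|S|=m$.*

Thus, in any graph with average degree $\bar d$, one needs at least $\frac12\exp(c\bar d^{1/\beta})$ sources to see half of the edges in expectation, however well the sources are placed in $G$. The last sentence of part (a) allows arbitrary deterministic edge lengths multiplied by i.i.d. doubling factors.

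### 2.2. Observed degrees

For an edge $e=uv$ and a vertex $v$, put
$$w_e=\frac1{\min(d_u,d_v)},\qquad \kappa(v)=\sum_{e\ni v}w_e .$$
We call $\kappa(v)$ the *relative degree* of $v$. It is at least $1$, with equality in a regular graph, and $n/2\le\sum_ew_e\le n$. The next theorem says that $w_e$ is the order of the probability of seeing $e$ from one source, and that $\kappa(v)$ is the order of the observed degree.

**Theorem 2.2.** *Under Condition 1.1, the following hold for every $G$.*

(a) *For every source $s$, edge $e$, vertex $v$ and $\varepsilon>0$,*
$$\mathbb P(e\in\mathcal T_s)\ge cw_e,\qquad \mathbb P\big(\deg_s(v)<\varepsilon\kappa(v)\big)\le C\sqrt\varepsilon .$$

(b) *For every set $S$ of at most $m$ sources and every $K\ge1$,*
$$\sum_e\big(\mathbb P(e\in\mathcal U_S)-K\ell_mw_e\big)_+\le\frac{C\ell_mn}{K},\qquad \mathbb E\sum_v\big(\deg_S(v)-K\ell_m\kappa(v)\big)_+\le\frac{C\ell_mn}{K}.$$

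Spurious power laws are a phenomenon of large true degrees. In that setting the error term decays much faster.

**Theorem 2.3.** *Assume Condition 1.1, and let $\gamma=\min(1,1/\beta)$. If all degrees of $G$ are at least $r$, then for every set $S$ of at most $m$ sources and every $K\ge1$,*
$$\mathbb E\Big(\deg_S(V)-K\ell_m\frac{d_V}{r}\Big)_+\le C\ell_m\Big(\mathrm e^{-cK^\gamma}+\frac1r\Big).$$

In particular, on every $r$-regular graph, the expected proportion of the edges of $\mathcal T_s$ that touch a vertex of observed degree above $k$ is at most $C(\mathrm e^{-ck^\gamma}+1/r)$. For the breadth-first tree of [1], this proportion tends to $1$ as $r\to\infty$, for each fixed $k$.

Together, the two theorems show that degree exponents are measured correctly.

**Corollary 2.4.** *Assume Condition 1.1 and fix $m$. Let $G_n$ be deterministic or random graphs with all degrees at least $r_n$, where either $r_n\equiv1$ or $r_n\to\infty$. If $d_V/r_n$ and $\kappa(V)$ both have exponent $\tau$, then so does $\deg_S(V)$.*

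We always have $\kappa(v)\le d_v/r_n$. The two are comparable as soon as a fixed proportion of the neighbors of $v$ have degree $O(r_n)$.

### 2.3. Weights that are not doubling

For $r\ge3$ and $rn$ even, let $G_{n,r}$ be a uniformly chosen connected simple $r$-regular graph on $n$ vertices.

**Theorem 2.5.** *Suppose that $F$ has a density and violates Condition 1.1. Then there are $r_j\to\infty$ such that, for independent uniform sources $s,s'$ in $G_{n,r_j}$,*

(a) $\displaystyle\lim_{j\to\infty}\limsup_{n\to\infty}\mathbb P(\deg_s(V)\ge2)=0$;

(b) $\displaystyle\lim_{j\to\infty}\limsup_{n\to\infty}\mathbb E|\mathcal T_s\cap\mathcal T_{s'}|/n=0$.

**Corollary 2.6.** *If $F$ has a density, the following are equivalent.*

(a) *Condition 1.1 holds.*

(b) *The variables $\deg_s(V)$, over all regular graphs and all sources, are uniformly integrable.*

(c) *$\sup_{G,\,|S|\le m}\mathbb E|\mathcal U_S|/n=o(m)$ as $m\to\infty$.*

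*When these statements fail, the supremum in* (c) *equals $m$ for every $m$.*

So the supremum in (c) is either polylogarithmic or exactly linear. Likewise, the observed tails on regular graphs of diverging degree either obey a stretched exponential bound, or obey no uniform bound of the form $Ck^{-1-\varepsilon}$.

The shape of a spurious tail depends on $F$. By [4, Theorem 2.4], the empirical degree distribution of the shortest path tree of $G_{n,r}$ converges, as $n\to\infty$, to the law of a variable $\widehat D_r$.

**Theorem 2.7.**

(a) *Let the weights be lognormal and put $\alpha=1/\mathrm e$, or let $F(y)=\exp(-y^{-\theta})$ with $\theta>0$ and put $\alpha=(1+\theta)^{-1-1/\theta}$. Then, for every $k\ge1$,*
$$\lim_{r\to\infty}\mathbb P\big(\widehat D_r=k+1\mid\widehat D_r\ge2\big)=\frac{\alpha\,\Gamma(k-\alpha)}{\Gamma(1-\alpha)\,k!}.$$
*The right-hand side is asymptotic to a constant times $k^{-1-\alpha}$.*

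(b) *For every $\tau>2$, there are a weight distribution with a positive density on $(0,\infty)$ and degrees $r_j\to\infty$ such that the sequence $\widehat D_{r_j}$ has exponent $\tau$.*

Both parts contradict the conjecture of [4]. Part (a) gives truncated power laws of the kind found in [1], whose exponent $1$ is recovered as $\theta\to\infty$. In part (b) the power law persists in the limit without any conditioning.

### 2.4. Discussion

**2.4.1. Sharpness.** Join one vertex by single edges to $r$ cliques of size $r+1$. This vertex has relative degree $1$, but it has degree $r\asymp n/r$ in every spanning tree. Hence the upper bounds cannot hold vertex by vertex, and the terms $1/K$ in Theorem 2.2(b) and $1/r$ in Theorem 2.3 cannot be improved. For $\beta\ge1$ the exponent $\gamma$ is also optimal: by [4, Theorem 2.2], it is attained on the complete graph with $F(y)=1-\exp(-y^\beta)$.

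**2.4.2. Earlier work on many sources.** Barford et al. [3] found empirically that additional sources improve Internet maps only marginally. For unweighted graphs, Clauset and Moore [8] found that the number of sources needed to estimate the degree exponent grows linearly with the average degree. Corollary 2.6 shows that both very slow and linear gains occur, and that the weight distribution decides which is possible.

When all vertices are sources, the bound $O(n\log n)$ for the *complete* graph with uniform weights goes back to Frieze and Grimmett [10] and Hassin and Zemel [11]. Van Mieghem and Wang [18] studied unions of shortest path trees in mean-field models. We know of no earlier bound of this type for arbitrary graphs.

**2.4.3. All-pairs shortest paths.** The algorithms of Karger, Koller and Phillips [14] and McGeoch [16] compute all distances in time $O(m^*n+n^2\log n)$, where $m^*$ is the number of edges that lie on some shortest path. By Theorem 2.1(a), they run in expected time $O(n^2\log n)$ on *every* undirected graph with uniform or exponential weights. On complete graphs, Peres, Sotnikov, Sudakov and Zwick [17] achieve $O(n^2)$. Theorem 2.1 has no directed analogue, as a complete bipartite graph oriented from one side to the other shows.

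**2.4.4. Idea of the proof.** Call a tree edge robust if it stays in the tree when its own weight is multiplied by $L$. By doubling, being observed is at most $AL^\beta$ times as likely as being robust. For $L\asymp\log 2m$, we show that $m$ sources have only $O(n)$ robust edges in total.

There are two cases. A robust edge with many vertices near both ends cuts off a large piece of its tree, so each source has few such edges. The remaining robust edges form a graph with large girth and small balls, and such a graph is sparse.

The girth argument is the one used for greedy spanners by Althöfer et al. [2]. The net in Section 3 is a version of the density nets of Chan, Dinitz and Gupta [7].

**2.4.5. Open problems.** We have not optimized constants. For exponential weights, is $\sup_{G,|S|\le m}\mathbb E|\mathcal U_S|/n$ asymptotically attained by complete graphs? Our bounds are in expectation, and they do not cover sources chosen after the weights are seen. It would be interesting to remove both restrictions.

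## 3. Robust edges

In this section the weights are arbitrary, positive and generic. For an edge $e=uv$ and a source $s$, define the *gap*
$$g_e^s=|\operatorname{dist}_e(s,u)-\operatorname{dist}_e(s,v)|\in[0,\infty],\qquad g_e=\max_{s\in S}g_e^s .$$
At most one of the two distances is infinite, and the gap does not depend on $Y_e$. If $u$ is the nearer endpoint, then $\operatorname{dist}(s,u)=\operatorname{dist}_e(s,u)$ and $\operatorname{dist}(s,v)=\min\{\operatorname{dist}_e(s,v),\operatorname{dist}_e(s,u)+Y_e\}$. Therefore
$$e\in\mathcal T_s\iff Y_e<g_e^s,\qquad |\operatorname{dist}(s,u)-\operatorname{dist}(s,v)|\le g_e^s\le\operatorname{dist}_e(u,v). \tag{3.1}$$

Set
$$j=\lceil\log_2 2m\rceil,\qquad h=5j+2,\qquad L=4h+1 .$$
An edge is *robust for $s$* if $LY_e<g_e^s$, and *robust* if $LY_e<g_e$.

For an integer $k\ge1$, let $R_k(x)$ be the least radius of a closed ball around $x$ that contains at least $k$ vertices, or $\infty$ if there is none. An edge $e=uv$ is *$k$-heavy* if $Y_e>\max\{R_k(u),R_k(v)\}$. Every edge is $1$-heavy.

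**Theorem 3.1.** *At most $4n/k$ edges are both robust and $k$-heavy.*

We may assume that $k\le n$. Go through the vertices in increasing order of $R_k$, and select $x$ if its closed ball of radius $R_k(x)$ is disjoint from the balls already selected. The selected set $N$ has $|N|\le n/k$. Each vertex $x$ is joined to some $\pi(x)\in N$ by a walk made of two paths of length at most $R_k(x)$. We call this walk the *link* of $x$.

For an endpoint $x$ of an edge $e$, let $B_e(x)$ be the set of vertices joined to $x$ by a walk of length at most $hY_e$ whose edges are all lighter than $e$. Call $e=uv$ *crowded* if each of $B_e(u)$ and $B_e(v)$ contains at least $m$ points of $N$. We count crowded and uncrowded edges separately.

### 3.1. Crowded edges

Fix $s$, root $\mathcal T_s$ at $s$, and write $t(x)=\operatorname{dist}(s,x)$. For $e\in\mathcal T_s$, let $e^-$ be its parent end and $e^+$ its child end. Let $\operatorname{Sub}(e)$ consist of $e^+$ and its descendants. Robustness for $s$ reads
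$$\operatorname{dist}_e(s,e^+)>t(e^-)+LY_e. \tag{3.2}$$

**Lemma 3.2.** *Let $e$ be robust for $s$.*

(a) *If $\operatorname{dist}_e(e^+,x)\le2hY_e$, then $x\in\operatorname{Sub}(e)$.*

(b) *If $z$ is $e^-$ or an ancestor of $e^-$, and $\operatorname{dist}_e(z,x)\le2hY_e$, then $x\notin\operatorname{Sub}(e)$.*

*Proof.* (a) Otherwise the tree path from $s$ to $x$ avoids $e$, so
$$\operatorname{dist}_e(s,e^+)\le t(x)+2hY_e\le t(e^+)+4hY_e=t(e^-)+LY_e .$$
This contradicts (3.2).

(b) Otherwise the tree path from $e^+$ to $x$ avoids $e$, and its length is $t(x)-t(e^+)\le t(x)-t(z)\le2hY_e$. Going from $s$ to $z$, then to $x$, and then to $e^+$ gives $\operatorname{dist}_e(s,e^+)\le t(e^-)+4hY_e$. This again contradicts (3.2). ∎

**Lemma 3.3.** *At most $2|N|/m$ crowded edges are robust for $s$.*

*Proof.* Let $Q$ be the set of these edges. Deleting $Q$ cuts $\mathcal T_s$ into pieces. Let $P(e)$ be the piece containing $e^+$. These pieces are disjoint for distinct $e\in Q$.

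Call $f\in Q$ a *successor* of $e$ if $f^-\in P(e)$. This makes $Q$ a rooted forest. A forest has at least as many nodes with no successor as nodes with two or more, so at least half of the edges of $Q$ have at most one successor. It suffices to show that $|P(e)\cap N|\ge m$ for each such $e$.

By Lemma 3.2(a), $B_e(e^+)\subset\operatorname{Sub}(e)$. If $e$ has no successor, then $P(e)=\operatorname{Sub}(e)$ and we are done. Suppose that $e$ has exactly one successor $f$, so that $P(e)=\operatorname{Sub}(e)\setminus\operatorname{Sub}(f)$. We are again done unless there is a vertex $x\in B_e(e^+)\cap\operatorname{Sub}(f)$.

In that case $Y_f<Y_e$. Indeed, if $Y_f>Y_e$, then the walk from $e^+$ to $x$ avoids $f$ and has length at most $hY_f$. This contradicts Lemma 3.2(b) for $f$, with $z=e^+$.

The tree path from $e^+$ to $f^-$ has length at most $t(x)-t(e^+)\le hY_e$, and walks made of edges lighter than $f$ avoid $e$. So every $y\in B_f(f^-)$ has $\operatorname{dist}_e(e^+,y)\le2hY_e$, and lies in $\operatorname{Sub}(e)$ by Lemma 3.2(a). By Lemma 3.2(b) for $f$, with $z=f^-$, it does not lie in $\operatorname{Sub}(f)$. Hence $B_f(f^-)\subset P(e)$. Since $f$ is crowded, the proof is complete. ∎

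### 3.2. Uncrowded edges

**Lemma 3.4.** *At most $2|N|$ edges are robust, $k$-heavy and not crowded.*

*Proof.* Form a multigraph $\mathcal H$ on $N$ with one edge from $\pi(u)$ to $\pi(v)$ for each such edge $e=uv$. Loops are allowed. As $e$ is $k$-heavy, the links of $u$ and $v$ have length less than $2Y_e$ and use only edges lighter than $e$. Together with $e$, they form a walk in $G$ from $\pi(u)$ to $\pi(v)$ of length less than $5Y_e$. We call it the *lift* of $e$.

Consider a cycle of $\mathcal H$ with $i\ge1$ edges, and let $e=uv$ be the heaviest of them. The links of $u$ and $v$ and the lifts of the other edges form a walk from $u$ to $v$ that avoids $e$. By (3.1),
$$LY_e<\operatorname{dist}_e(u,v)<5iY_e .$$
So every cycle of $\mathcal H$ has more than $L/5>2j$ edges.

Suppose that $\mathcal H$ has more than $2|N|$ edges. Repeatedly deleting vertices of degree at most $2$ leaves a nonempty subgraph $\mathcal H'$ with minimal degree at least $3$. Let $e=uv$ be the heaviest edge of $\mathcal H'$.

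In $\mathcal H'$ there are at least $2^j\ge m$ nonbacktracking walks of $j$ steps from $\pi(u)$ whose first step is not $e$. Since the girth exceeds $2j$, they have distinct endpoints and none of them uses $e$. Lifting these walks and prefixing the link of $u$ shows that their endpoints lie in $B_e(u)$, because $2+5j=h$. The same holds at $v$. So $e$ is crowded, a contradiction. ∎

*Proof of Theorem 3.1.* Sum Lemma 3.3 over the at most $m$ sources and add Lemma 3.4. The total is at most $4|N|\le4n/k$. ∎

## 4. The size of the observed network

In Sections 4–6 we assume Condition 1.1. Put $A_m=AL^\beta$, so that $c\ell_m\le A_m\le C\ell_m$.

*Proof of Theorem 2.1(a).* The gap $g_e$ is independent of $Y_e$. By (3.1) and (1.1),
$$\mathbb P(e\in\mathcal U_S)=\mathbb EF(g_e)\le A_m\mathbb EF(g_e/L)=A_m\mathbb P(e\text{ is robust}).$$
This uses only the distribution function of $Y_e$ itself. Summing over $e$ and applying Theorem 3.1 with $k=1$ gives $\mathbb E|\mathcal U_S|\le4A_mn$. ∎

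*Proof of Theorem 2.1(b).* Since $|\mathcal U_S|\ge n-1$, we may assume that $m$ is large. Take the weights to have mean $1$. By lack of memory, a growing ball passes from $i$ to $i+1$ vertices at rate $i(n-i)$, and it absorbs the vertices in a uniform order that is independent of these times [12]. Let $e=uv$ be a uniformly chosen oriented edge, and let $s_*$ be the source nearest to $u$.

With probability at least $1-\mathrm e^{-3}$, the ball around $u$ contains a source after $k=\lceil3n/m\rceil$ steps. The time taken by these steps has mean at most $(\log k+2)/n$ and variance at most $7/n^2$. Hence, with probability at least $0.9$,
$$n\operatorname{dist}(s_*,u)\le\log n-\tfrac34\log m .$$

The size of a ball of radius $t$ is dominated by a geometric variable with mean $\mathrm e^{nt}$. Take $nt=\log n-\frac12\log m$. With probability at least $1-m\mathrm e^{-\sqrt m/20}$, all $m$ sources have balls of size at most $n/10$. Since $v$ is uniform given $u$ and the weights, $\operatorname{dist}(s_*,v)>t$ with probability at least $0.8$.

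By (3.1), $g_e\ge(\log m)/(4n)$ with probability at least $1/2$. Therefore
$$\mathbb E|\mathcal U_S|\ge\frac12\binom n2F\Big(\frac{\log m}{4n}\Big)\ge cn\log 2m .\qquad∎$$

## 5. Upper bounds on observed degrees

We first bound the number of observed edges that have large weight. For $e=uv$, let $R_k^e(u)$ be $R_k(u)$ computed with $e$ deleted, and put $R_k^e=\max\{R_k^e(u),R_k^e(v)\}$.

**Proposition 5.1.** *Let $q_e\ge0$ be deterministic, and let $X$ be the number of $e\in\mathcal U_S$ with $F(Y_e)>A_mq_e$.*

(a) *For every integer $k\ge1$,*
$$\mathbb EX\le A_m\Big(\frac{4n}k+\sum_u\sum_{e\ni u}\int_{q_e}^\infty\mathbb P\big(F(R_k^e(u))>q\big)\,\mathrm dq\Big).$$

(b) *With $\mu_v=A_m\sum_{e\ni v}q_e$,*
$$\sum_e\big(\mathbb P(e\in\mathcal U_S)-A_mq_e\big)_+\le\mathbb EX,\qquad \mathbb E\sum_v\big(\deg_S(v)-2\mu_v\big)_+\le2\mathbb EX+\sum_v\mathrm e^{-\mu_v/3}.$$

*Proof.* (a) Condition on all weights except $Y_e$. This determines $g_e$ and $R_k^e$. As $F(Y_e)$ is uniform, $e$ is counted in $X$ with conditional probability
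$$\big(F(g_e)-A_mq_e\big)_+\le A_m\big(F(g_e/L)-F(R_k^e)\big)_++A_m\big(F(R_k^e)-q_e\big)_+ .$$
The first positive part on the right is the conditional probability that $R_k^e<Y_e<g_e/L$. On this event $e$ is robust and $k$-heavy, so Theorem 3.1 bounds the sum of the expectations by $4n/k$. The expectation of the second positive part is at most the sum of the two integrals that belong to $e$.

(b) The first bound is immediate. For the second, let $N_v$ count the edges $e\ni v$ with $F(Y_e)\le A_mq_e$. It is a sum of independent indicators with mean at most $\mu_v$, so
$$\mathbb E(N_v-2\mu_v)_+\le\mathbb E\,2^{N_v-2\mu_v}\le(\mathrm e/4)^{\mu_v}\le\mathrm e^{-\mu_v/3}.$$
Every other observed edge is counted in $X$ and has two endpoints. ∎

*Proof of Theorem 2.2(b).* For bounded $K$ the claim follows from Theorem 2.1(a), so let $K$ be large. Take $q_e=K\ell_mw_e/(2A_m)$ and $k=\lfloor K\ell_m/(16A_m)\rfloor\ge cK$.

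Let $e\ni u$ and $q_e\le q<1$, so that $d_uq\ge8k$. The number of edges $f\ne e$ at $u$ with $F(Y_f)\le q$ is binomial with mean at least $d_uq/2\ge4k$. If this number is at least $k$, then $F(R_k^e(u))\le q$. Hence
$$\mathbb P\big(F(R_k^e(u))>q\big)\le\mathrm e^{-d_uq/16}.$$
Each integral in Proposition 5.1(a) is thus at most $16\mathrm e^{-k/2}/d_u$, and $\mathbb EX\le C\ell_mn/K$. Now apply Proposition 5.1(b), noting that $2\mu_v=K\ell_m\kappa(v)\ge cK$. ∎

For Theorem 2.3 we grow the balls over many generations.

**Lemma 5.2.** *Let all degrees be at least $r\ge8$. Let $J\ge1$ be an integer, and put $k=\min\{2^J,\lfloor r/8\rfloor\}$. For every $e\ni u$ and every $q\ge16A(2J)^\beta/r$,*
$$\mathbb P\big(F(R_k^e(u))>q\big)\le3\mathrm e^{-cd_uq}.$$

*Proof.* We may assume that $q<1$, and we choose $y$ with $F(y)=q$. Put
$$\mu=\frac{d_uq}{A2^{\beta+1}},\qquad z_i=\min\{k,2^{i-1}\lceil\mu/2\rceil\}.$$
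Starting from $u$, we select disjoint sets $Z_1,Z_2,\dots$ of other vertices, with $|Z_i|=z_i$, until $z_i=k$.

By (1.1), the number of edges other than $e$ at $u$ with weight at most $y/2$ has mean at least $\mu$. Outside an event of probability $\mathrm e^{-\mu/8}$, we can choose $Z_1$ among their far ends.

Suppose that $Z_i$ has been found and $z_i<k$. Take its vertices one at a time, and inspect their edges to currently unselected vertices. Select the far end whenever the weight is at most $y/(2J)$, and stop after $z_{i+1}\le2z_i$ successes. The vertex $u$ counts as selected, so $e$ is never inspected.

No edge is inspected twice, and each inspection succeeds with probability at least $q/(A(2J)^\beta)\ge16/r$. Fewer than $3k$ vertices are ever selected, so each vertex of $Z_i$ offers at least $r/2$ edges. By comparison with a binomial variable of mean at least $8z_i$, this step fails with conditional probability at most $\mathrm e^{-z_i}$.

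The total probability of failure is at most $\mathrm e^{-\mu/8}+2\mathrm e^{-\lceil\mu/2\rceil}\le3\mathrm e^{-\mu/8}$. Otherwise, since $z_{J+1}=k$, we have found $k$ vertices within distance $y/2+Jy/(2J)=y$ of $u$ without using $e$. ∎

*Proof of Theorem 2.3.* By Theorem 2.1(a), we may assume that $K$ is large and $r\ge8$. Take $q_e=K\ell_m/(2A_mr)$. Let $J$ be the largest integer with $16A(2J)^\beta\le rq_e$, so that $J\ge cK^{1/\beta}$. Lemma 5.2 and Proposition 5.1(a) give
$$\mathbb EX\le C\ell_mn\big(2^{-J}+1/r+\mathrm e^{-cK}\big).$$
Proposition 5.1(b), with $2\mu_v=K\ell_md_v/r\ge cK$, completes the proof. ∎

## 6. Lower bounds on observed degrees

The next lemma shows that an edge which is light at the scale of one of its endpoints is rarely missed. Put $A'=A3^\beta$.

**Lemma 6.1.** *Let $e=vx$ and $0<\delta<1$, and choose $b$ with $F(b)=\delta/d_x$. Then*
$$\mathbb P(Y_e<b,\ e\notin\mathcal T_s)\le2A'\,\mathbb P(x\text{ is the parent of }v\text{ in }\mathcal T_s)+3A'\delta^2/d_x .$$

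*Proof.* Let $O$ be the event that all edges at $x$ other than $e$ have weight at least $b$. Then $\mathbb P(O^c)\le\delta$. On $O\cap\{Y_e<b\}$, the edge $e$ is the shortest path from $x$ to $v$. On this event, $x$ is therefore the parent of $v$ whenever the shortest path from $s$ to $v$ visits $x$. This proves the lemma if all paths from $s$ to $v$ visit $x$, and we exclude that case.

Condition on the weights of all edges not incident to $x$. Let $t(y)$ now denote the distance from $s$ to $y$ with $x$ deleted, so that $t(v)<\infty$. With $y$ ranging over the neighbors of $x$ other than $v$, put
$$T=\min_y\{t(y)+Y_{xy}\},\qquad H(z)=\sum_yF(z-t(y)).$$
Then
$$\tfrac12\min\{1,H(z)\}\le1-\mathrm e^{-H(z)}\le\mathbb P(T\le z)\le\min\{1,H(z)\}.$$
For every real $z$ we have $F(z+2b)\le F(3\max\{z,b\})\le A'(F(z)+F(b))$. Therefore $H(z+2b)\le A'(H(z)+\delta)$, and so
$$\mathbb P(T\le t(v)+b)\le2A'\,\mathbb P\big(\{T\le t(v)-b\}\cap O\big)+3A'\delta. \tag{6.1}$$

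Suppose that $Y_e<b$. If $T>t(v)+b$, then $v$ is the parent of $x$, and $e\in\mathcal T_s$. If $T\le t(v)-b$, then the shortest path to $v$ visits $x$, so on $O$ the vertex $x$ is the parent of $v$. As $Y_e$ is independent of $T$ and $O$, multiplying (6.1) by $F(b)$ and averaging proves the lemma. ∎

*Proof of Theorem 2.2(a).* Let $x$ be the endpoint of $e$ with the smaller degree, and take $\delta=1/(6A')$. Lemma 6.1 gives $\delta w_e\le(1+2A')\mathbb P(e\in\mathcal T_s)+\delta w_e/2$. This is the first claim.

For the second, we may assume that $\varepsilon\le1/16$. Since $\deg_s(v)\ge1$, we may also assume that $\kappa(v)>1/\varepsilon$. Take $\delta=\sqrt\varepsilon$, and call the edge $vx$ *light* if $F(Y_{vx})<\delta/d_x$. The number of light edges at $v$ has mean
$$\mu=\delta\sum_{x\sim v}\frac1{d_x}\ge\delta(\kappa(v)-1)\ge\frac{\delta\kappa(v)}2,$$
and its variance is at most $\mu$.

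Since $v$ has at most one parent, Lemma 6.1 shows that the expected number of light edges missing from $\mathcal T_s$ is at most $2A'+3A'\delta\mu$. By the inequalities of Chebyshev and Markov, each applied at level $\mu/4$,
$$\mathbb P(\deg_s(v)<\mu/2)\le\frac{16+8A'}\mu+12A'\delta .$$
Finally, $\mu\ge1/(2\sqrt\varepsilon)$ and $\mu/2\ge\varepsilon\kappa(v)$. ∎

*Proof of Corollary 2.4.* For a small fixed $\varepsilon$, Theorem 2.2(a) gives $\mathbb P(\deg_S(V)\ge k)\ge\frac12\mathbb P(\kappa(V)\ge k/\varepsilon)$. If $r_n\equiv1$, the upper bound follows from $\deg_S(V)\le d_V$. If $r_n\to\infty$, Theorem 2.3 with $K=k^\eta$ gives
$$\limsup_n\mathbb P(\deg_S(V)\ge k)\le\limsup_n\mathbb P\big(k^\eta\ell_md_V/r_n\ge k-1\big)+C\ell_m\mathrm e^{-ck^{\eta\gamma}},$$
where $\eta>0$ is arbitrary. ∎

## 7. Spurious hubs

We now drop Condition 1.1 and assume that $F$ has a density. Let $Y$ have distribution $F$. For $r\ge3$, define $\lambda>0$ by $(r-1)\mathbb E\mathrm e^{-\lambda Y}=1$, and put
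$$X=\lambda Y,\qquad \sigma=(r-1)\mathbb E\mathrm e^{-2X}.$$
Subscripts $i$ indicate independent copies. As in [4, Section 2.2], let $W$ be the positive variable with mean $1$, unique in law, that satisfies the first identity in
$$W\overset d=\sum_{i=1}^{r-1}\mathrm e^{-X_i}W_i,\qquad \widehat W=\sum_{i=1}^{r}\mathrm e^{-X_i}W_i. \tag{7.1}$$
The second identity defines $\widehat W$.

Iterating the recursion from the constant $1$ gives the usual martingale on the $(r-1)$-ary tree. Its second moments $a_k$ satisfy $a_{k+1}\le\sigma a_k+1$. If $\sigma<1$, it therefore converges in $L^2$ to a copy of $W$, and
$$\mathbb EW^2\le1/(1-\sigma). \tag{7.2}$$
In particular, $W$ and $\widehat W$ tend to $1$ in $L^2$ when $r\to\infty$ and $\sigma\to0$.

Let $P_n(t)$ be the proportion of the vertices of $G_{n,r}$ that lie within distance $t$ of $V$. Put
$$Q(x)=\mathbb P(\Lambda+\log\widehat W\ge-x)\le\mathrm e^x\,\mathbb E\widehat W .$$

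**Proposition 7.1.** *Fix $r\ge3$. There is a constant $c_r$ such that, with $t_n=\lambda^{-1}\log n+c_r$, for every $x\in\mathbb R$,*
$$P_n(t_n+x/\lambda)\overset d\longrightarrow Q(x+\log\widehat W).$$

*Proof.* For the $r$-regular configuration model, this is the epidemic curve theorem of Bhamidi, van der Hofstad and Komjáthy [6, Theorem 2.1], which builds on [5]. Their normalization of the martingale limit only affects $c_r$. They use independent weights in the two directions of an edge, which does not change the law of the distances from one vertex.

By Janson [13, Theorems 2.1 and 3.2], the configuration model can be coupled to the uniform simple regular graph so that the two differ in $O_{\mathbb P}(1)$ edges. The latter graph is connected with high probability. Give common edges the same weight.

Let $t=t_n+x/\lambda$. If two vertices are within distance $t$ in only one of the graphs, then in that graph one of them is within distance $t/2$ of an endpoint of an altered edge. In any graph with degrees at most $r$, a ball of radius $t/2$ has expected size at most
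$$1+\mathrm e^{3\lambda t/4}\sum_{k\ge1}r(r-1)^{k-1}\big(\mathbb E\mathrm e^{-3X/2}\big)^k=O(n^{3/4}).$$
So the proportion of such pairs tends to $0$ in probability. ∎

*Proof of Theorem 2.5.* As $F$ is continuous and not doubling, there are $y_j$ with $F(y_j)>0$ and $F(2y_j)/F(y_j)\to\infty$. Put $r_j=\lceil(F(y_j)F(2y_j))^{-1/2}\rceil$. Suppressing $j$, we have $rF(y)\to0$ and $rF(2y)\to\infty$. From $1\ge(r-1)F(2y)\mathrm e^{-2\lambda y}$ we get $\lambda y\to\infty$. Hence
$$\sigma\le rF(y)+\mathrm e^{-\lambda y}\to0 .$$
Choose $b=b_j\to\infty$ so slowly that $2b<\lambda y$ and $\mathrm e^{2b}\sigma\to0$. Below, $o(\cdot)$ refers to the limit $n\to\infty$ followed by $j\to\infty$.

Call $x$ *typical for $s$* if $|\operatorname{dist}(s,x)-t_n|\le b/\lambda$. By Proposition 7.1 and (7.2), the expected number of atypical vertices is $o(n)$. The expected number of edges lighter than $y$ is also $o(n)$. Moreover, an edge of $\mathcal T_s$ whose two ends are typical for $s$ has weight at most $2b/\lambda<y$.

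(a) A vertex that has a child is atypical, or is the parent of an atypical vertex, or touches an edge lighter than $y$. The expected number of such vertices is $o(n)$.

(b) Let $e\in\mathcal T_s\cap\mathcal T_{s'}$ have child end $x$ in $\mathcal T_s$ and child end $x'$ in $\mathcal T_{s'}$. Discard $e$ if it is lighter than $y$, or if $x$ or $x'$ is atypical for $s$ or for $s'$. Each vertex is the child end of at most one edge in each tree, so this discards $o(n)$ edges in expectation.

For a remaining edge we have $x=x'$, since otherwise both of its ends would be typical for $s$. Its other end $v$ then satisfies
$$\max\{\operatorname{dist}_e(s,v),\operatorname{dist}_e(s',v)\}\le t_n+b/\lambda-Y_e .$$
The left-hand side is independent of $Y_e$, and $\operatorname{dist}_e\ge\operatorname{dist}$. The expected number of remaining edges is therefore at most
$$nr\int\mathbb E\big[P_n(t_n+b/\lambda-z)^2\big]\,\mathrm dF(z).$$
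After division by $n$, this converges as $n\to\infty$ to
$$r\,\mathbb E\big[Q(b-X+\log\widehat W)^2\big]\le\mathrm e^{2b}\,r\mathbb E[\mathrm e^{-2X}]\,\mathbb E[\widehat W^2]\,(\mathbb E\widehat W)^2=O(\mathrm e^{2b}\sigma),$$
which tends to $0$. ∎

*Proof of Corollary 2.6.* Statement (a) implies (b) by Theorem 2.2(b), and it implies (c) by Theorem 2.1(a).

Suppose that (a) fails. By Theorem 2.5(a), there are regular graphs and sources for which $\deg_s(V)\to1$ in probability, while $\mathbb E\deg_s(V)=2-2/n\to2$. So (b) fails. For $m$ independent uniform sources,
$$\mathbb E|\mathcal U_S|\ge m(n-1)-\binom m2\mathbb E|\mathcal T_s\cap\mathcal T_{s'}| .$$
By Theorem 2.5(b), the supremum in (c) is at least $m$. It is clearly at most $m$. ∎

## 8. Spurious power laws

Put $Z=\Lambda+\log W$, with independent summands. Theorem 2.4 of [4] states that $\mathbb E\widehat D_r=2$ and that
$$\widehat D_r=1+N(M),\qquad N(z)=\sum_{i=1}^r\mathbf 1_{\{Z_i+X_i<z\}},\qquad M=\max_{i\le r}(Z_i-X_i). \tag{8.1}$$
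The convergence there is in probability, for the configuration model. It transfers to $G_{n,r}$ because the probability of being simple and connected is bounded away from $0$.

Write
$$\phi(u)=\mathbb E\mathrm e^{-uW},\qquad \psi(z)=\mathbb P(Z-X<z),\qquad \mu(x)=rF(x/\lambda),\qquad \nu(z)=\mathbb EN(z)=\mathbb E\mu(z-Z).$$
By (7.1), $\mathbb P(Z<z)=\phi(\mathrm e^{-z})=\psi(z)^{r-1}$, while $\mathbb P(M<z)=\psi(z)^r$. The densities of $Z$ and $M$ are therefore
$$f_Z(z)=\mathrm e^{-z}\,\mathbb E\big[W\exp(-W\mathrm e^{-z})\big]\le\mathrm e^{-z},\qquad f_M=\frac r{r-1}\,\psi f_Z. \tag{8.2}$$

Given $M=z$, the $r-1$ pairs $(Z_i,X_i)$ that do not attain the maximum are independent and conditioned on $Z_i-X_i<z$. So $\widehat D_r-1$ is conditionally binomial with parameters $r-1$ and $\nu(z)/(r\psi(z))$. In particular,
$$\mathbb E[\widehat D_r-1\mid M=z]\,f_M(z)=\nu(z)f_Z(z). \tag{8.3}$$

*Proof of Theorem 2.7(a).* We first determine $\lambda$. Define $y_r$ by $F(y_r)=1/r$, and put $B_r=y_rF'(y_r)/F(y_r)$. Let $\chi(u)=\log u$ in the lognormal case and $\chi(u)=(1-u^{-\theta})/\theta$ in the Fréchet case. Then
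$$\log(rF(y_ru))\le B_r\chi(u),\qquad \log(rF(y_ru))=(1+o(1))B_r\chi(u), \tag{8.4}$$
the second statement holding locally uniformly in $u>0$.

In the Fréchet case (8.4) is an identity, with $B_r=\theta\log r$. In the lognormal case, let $\Phi$ be the standard normal distribution function. Then (8.4) follows because $\log\Phi$ is concave and $(\log\Phi)'(-z)\sim z$ as $z\to\infty$. Here $B_r\asymp\sqrt{\log r}$.

By (8.4) and Laplace's method, for every $a>0$,
$$r\,\mathbb E\mathrm e^{-aB_rY/y_r}=aB_r\int_0^\infty rF(y_ru)\,\mathrm e^{-aB_ru}\,\mathrm du=\exp\Big\{B_r\big(\max_{u>0}(\chi(u)-au)+o(1)\big)\Big\}.$$
The maximum changes sign at $a=\max_u\chi(u)/u$, which equals $\alpha<1$ in both cases. So $x_r=\lambda y_r$ satisfies $\alpha_r:=x_r/B_r\to\alpha$. As $\chi(u)\le u-1$, $\chi(1)=0$ and $\chi'(1)=1$, (8.4) gives
$$\mu(x_r+t)\le\mathrm e^{t/\alpha_r}\ \text{ for all }t,\qquad \mu(x_r+t)\to\mathrm e^{t/\alpha}\ \text{ locally uniformly}. \tag{8.5}$$

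Next we control $Z$. Integration by parts and (8.5) give
$$r\,\mathbb E[\mathrm e^{-X};X<x_r]\le\frac{\mathrm e^{-x_r}}{1-\alpha_r}\to0. \tag{8.6}$$
It follows that $\sigma\to0$, so $W\to1$ in $L^2$ by (7.2). For large $r$, concavity gives $1-\phi(u)\ge u(1-\phi(1))\ge u/2$ on $[0,1]$. By (7.1) and (8.6), for $u\le\mathrm e^{x_r}$,
$$\phi(u)\le\exp\big\{-(r-1)\mathbb E[1-\phi(u\mathrm e^{-X});X\ge x_r]\big\}\le\mathrm e^{-u/4}.$$
That is, $\mathbb P(Z<-z)\le\exp(-\mathrm e^z/4)$ for $z\le x_r$.

This has two consequences. The variables $\mathrm e^{-Z/\alpha_r}\mathbf 1_{\{Z\ge-x_r\}}$ are bounded in $L^2$. Also, $\varepsilon_r:=r\mathbb P(Z<-x_r)$ is $o(\mathrm e^{-x_r})$, because $x_r\ge c\sqrt{\log r}$. Using $\mu\le r$ and (8.5), we obtain
$$\nu(x_r+t)\le C\mathrm e^{t/\alpha_r}+\varepsilon_r,\qquad \nu(x_r+t)\to b\,\mathrm e^{t/\alpha},\qquad b=\mathbb E\mathrm e^{-\Lambda/\alpha}. \tag{8.7}$$

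Finally, for $k\ge1$, write
$$\mathrm e^{x_r}\mathbb P(\widehat D_r=k+1)=\int\mathbb P(\widehat D_r=k+1\mid M=x_r+t)\,\mathrm e^{x_r}f_M(x_r+t)\,\mathrm dt .$$
By (8.2) and (8.7), the integrand tends to $\mathbb P(\operatorname{Poi}(b\mathrm e^{t/\alpha})=k)\,\mathrm e^{-t}$. Fix $\alpha'\in(\alpha,1)$. By (8.2), (8.3) and (8.7), the integrand is at most
$$C\min\{1,\mathrm e^{t/\alpha'}\}\,\mathrm e^{-t}+\varepsilon_r\mathrm e^{x_r}f_Z(x_r+t).$$
The first term is integrable, and the integral of the second tends to $0$. We may thus pass to the limit. Substituting $u=b\mathrm e^{t/\alpha}$ gives
$$\mathrm e^{x_r}\mathbb P(\widehat D_r=k+1)\to\alpha b^\alpha\int_0^\infty\frac{\mathrm e^{-u}u^{k-\alpha-1}}{k!}\,\mathrm du=\frac{\alpha b^\alpha\,\Gamma(k-\alpha)}{k!}.$$
The same argument gives
$$\mathrm e^{x_r}\mathbb P(\widehat D_r\ge2)\to\alpha b^\alpha\int_0^\infty(1-\mathrm e^{-u})u^{-\alpha-1}\,\mathrm du=b^\alpha\,\Gamma(1-\alpha).$$
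Taking the ratio completes the proof. ∎

*Proof of Theorem 2.7(b).* Put $a=\tau-2$ and, for $y\ge0$,
$$F(y)=p(1-\mathrm e^{-y})+\sum_{j\ge1}\frac a{r_j}\big(\mathrm e^{\min\{y/y_j,\,j\}}-1\big).$$
First choose $r_j$ growing so fast that $\sum_ja\mathrm e^j/r_j<1$ and $r_j\sum_{i>j}\mathrm e^i/r_i\to0$. Choose $p>0$ to make the total mass $1$. Then choose the $y_j$ inductively, so small that $r_jy_j$ times the Lipschitz constant of the terms preceding the $j$th tends to $0$.

The density of $F$ is positive on $(0,\infty)$, and for $x\ge0$,
$$r_jF(y_jx)=a\big(\mathrm e^{\min\{x,j\}}-1\big)+\eta_j(x). \tag{8.8}$$
Here $\eta_j(0)=0$ and $0\le\eta_j(x+t)-\eta_j(x)\le o(1)(1+t)$, uniformly in $x,t\ge0$.

Take $r=r_j$. By (8.8), $r\,\mathbb E\mathrm e^{-\theta Y/y_j}\to a/(\theta-1)$ for every $\theta>1$. Hence $\theta_j:=\lambda y_j\to\tau-1$ and $\sigma\to a/(1+2a)<1$. By (7.2), $\mathbb EW^2$ is bounded, and so $1-\phi(1)\ge c$. Concavity of $1-\phi$ and (8.2) give
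$$c\mathrm e^{-z}\le\mathbb P(Z>z)\le\mathbb P(M>z)\le2\mathrm e^{-z}\qquad(z\ge0). \tag{8.9}$$

By (8.3), $1=\mathbb E[\widehat D_r-1]\ge\nu(0)\mathbb P(Z>0)$, so $\nu(0)\le C$. By (8.8), $\mu(x+z)\le C\mathrm e^{z/\theta_j}(1+\mu(x))$ for all real $x$ and all $z\ge0$. Taking $x=-Z$ gives $\nu(z)\le C\mathrm e^{z/\theta_j}$. In the other direction, for $2\le z\le j$,
$$\nu(z)\ge\mu(z-1)\,\mathbb P(Z\le1)\ge c\,\mathrm e^{z/\theta_j}.$$

Fix a large $k$, and put $z_\pm=\theta_j\log k\pm C'$. For a suitable constant $C'$ and all large $j$, we have $\nu(z_-)\le k/2$ and $\nu(z_+)\ge2k$. As $N(z)$ is binomial and nondecreasing in $z$, (8.1) gives
$$\mathbb P(M>z_+)-\mathrm e^{-ck}\le\mathbb P(\widehat D_{r_j}>k)\le\mathbb P(M>z_-)+\mathrm e^{-ck}.$$
By (8.9), the lower and upper limits of the middle term as $j\to\infty$ are both of order $k^{1-\tau}$. ∎
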